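\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\def\S{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Circulant determinants]{A short proof of the Mossinghoff--Pinner
theorem on prime power order circulant determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mossinghoff and Pinner proved that if $p$ is an odd prime, $t\geq 2$ and
$p^t\neq 9$, then none of $p^{t+1},\ldots,p^{2t-1}$ is an integral circulant
determinant of order $p^t$, and that a determinant exactly divisible by one of
these powers must contain certain other prime powers. We give a short proof,
which comes down to evaluating one polynomial $F(x)+x^cF(1/x)$ at $x=1$.
By a separate argument we show that the prime powers can be taken to be primes,
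answering a question from their paper.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntroduction}

In 1977 Taussky-Todd \cite{OTT} asked which integers occur as determinants of
$n\times n$ circulant matrices with integer entries. We denote the set of these
integers by $\S(\Z_n)$, where $\Z_n$ is the cyclic group of order $n$.
The circulant with first row $(a_0,\ldots,a_{n-1})$ has the eigenvalues $F(z)$,
$z^n=1$, where $F(x)=\sum a_sx^s$. Hence
$$ \S(\Z_n)=\{M_n(F)\; :\; F\in\Z[x]\},\qquad M_n(F)=\prod_{z^n=1}F(z). $$
We take $n=p^t$, with $p$ always an odd prime. Grouping the roots of unity by
their order gives
\begin{equation}\label{split}
M_{p^t}(F)=F(1)\prod_{i=1}^t N_i(F),
\end{equation}
where $N_i(F)$ is the norm of $F(\omega_i)$ from $\Q(\omega_i)$ to $\Q$ and
$\omega_i=\exp(2\pi\sqrt{-1}/p^i)$.

By work of Laquer \cite{Laquer} and Newman \cite{Newman1}, the set
$\S(\Z_{p^t})$ contains every integer prime to $p$ and every multiple of
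$p^{2t}$, and any multiple of $p$ in it is divisible by $p^{t+1}$. This leaves
the values exactly divisible by $p^j$ with $t<j<2t$. All of them occur when
$p^t=9$, but Newman \cite{Newman2} found that $p^{t+1}$ is missing when
$p\geq 5$ and $t\geq 2$. Mossinghoff and Pinner \cite{MP} treated the whole
range of $j$ in their main theorem, which we now state. (Our references to
\cite{MP} follow the numbering of the arXiv version.)

\begin{theorem}[{\cite[Thm.~1.1]{MP}}]\label{thmpowers}
Let $t\geq 2$, with $t\geq 3$ if $p=3$. Every multiple of $p^{2t}$ belongs to
$\S(\Z_{p^t})$, and none of $p^{t+1},\ldots,p^{2t-1}$ does.
If $p^jm\in\S(\Z_{p^t})$, where $p\nmid m$ and $t<j<2t$, then $m$ is divisible
by a product
$$ \prod_i q_i^{a_i},\qquad q_i \text{ prime},\quad a_i \text{ odd},\quad
q_i^{a_i}\equiv 1 \bmod p^i, $$
taken over
\begin{enumerate}[label=(\alph*)]
\item\label{casea} $1\leq i\leq 2t-j$, if $p\geq 5$ or $j>t+1$,
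\item\label{caseb} $2\leq i\leq t-1$, if $p=3$ and $j=t+1$.
\end{enumerate}
\end{theorem}

The same paper determines $\S(\Z_{25})$ and $\S(\Z_{27})$, which we do not
revisit. Recent results for non-cyclic $p$-groups appear in
\cite{MP26,Panraksa}.

The only earlier proof of Theorem~\ref{thmpowers} that we know is the original
one. It puts $F$ in a normal form, expands a remainder in powers of $x-1$, and
then follows the powers of $p$ in several ranges of coefficients, by induction
through the fields $\Q(\omega_i)$. We replace these steps by a single
polynomial,
$$ G(x)=F(x)+x^cF(1/x). $$
For a suitable $c$ it vanishes at $\omega_i$ whenever $N_i(F)$ lacks a prime
power of the required kind, apart from $i=1$ in case~\ref{caseb}. Each such $i$
gives a cyclotomic factor of $G(x)$, and so a factor $p$ of $G(1)=2F(1)$.
Since $p^{j-t}\parallel F(1)$, there are at most $j-t$ of them.

Our two preparatory lemmas are versions of \cite[Lems.~2.1 and~2.3]{MP}, and we
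prove them in full. The idea of comparing a value with its complex conjugate,
and then counting the factors $\omega_i-1$ in $1-\omega_i^c$, is Newman's
\cite{Newman2} and is also used in \cite{MP}. The use of prime ideals fixed by
conjugation is familiar from Turyn's work on difference sets \cite{Turyn}.
What we add is the count of the cyclotomic factors of $G$.

At the end of \cite[\S4]{MP} it is asked whether primes can take the place of
the prime powers in Theorem~\ref{thmpowers}. This is proved there for $p^t=25$
and $27$, and supported by computations for $p^t=49$ and $81$. We show that it
holds in general.

\begin{theorem}\label{thmprimes}
Let $p$, $t$ and $j$ be as in Theorem~\ref{thmpowers}, and let $F\in\Z[x]$ have
$p^j\parallel M_{p^t}(F)$. Then $N_i(F)$ has a prime factor
$q\equiv 1\bmod p^i$ for at least $2t-j$ of the indices $1\leq i\leq t$ in
case~\ref{casea}, and for at least $t-2$ of the indices $2\leq i\leq t$ in
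case~\ref{caseb}. In particular, Theorem~\ref{thmpowers} holds with every
$a_i=1$.
\end{theorem}

For instance $2^3\cdot 7^3\notin\S(\Z_{49})$, although
Theorem~\ref{thmpowers} allows this value. The number of indices in
Theorem~\ref{thmprimes} cannot be increased. Indeed, if $J$ consists of $j-t$
of the indices in question and $\Phi_n$ is the $n$th cyclotomic polynomial,
then $F(x)=x-1+\prod_{i\in J}\Phi_{p^i}(x)$ has $p^j\parallel M_{p^t}(F)$ and
$N_i(F)=p$ for all $i\in J$.

We prove Theorem~\ref{thmpowers} in Section~\ref{secPowers}.
Section~\ref{secPrimes} is needed only for Theorem~\ref{thmprimes}.

\section{Proof of Theorem~\ref{thmpowers}}\label{secPowers}

Put $\pi_i=\omega_i-1$. We use the following standard facts about
$\Z[\omega_i]$, the ring of integers of $\Q(\omega_i)$; see
\cite[Chs.~1 and~2]{Washington}.
\begin{enumerate}[label=(\roman*)]
\item\label{ramified}
The element $\pi_i$ is a prime of norm $p$, and
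$(p)=(\pi_i)^{(p-1)p^{i-1}}$. If $\omega_i^c\neq 1$, then $\pi_i$ divides
$1-\omega_i^c$ exactly $\gcd(c,p^i)\leq p^{i-1}$ times.
\item\label{frobenius}
A prime ideal above a prime $q\neq p$ is fixed by the automorphism
$\omega_i\mapsto\omega_i^q$. Its norm is $q^f$, where $f$ is the order of
$q$ mod $p^i$.
\item\label{kronecker}
If $\gamma\in\Q(\omega_i)$ has absolute value $1$, then so do its conjugates.
If also $\gamma\in\Z[\omega_i]$, then $\gamma=\pm\omega_i^c$ for some $c$, by
Kronecker's theorem.
\end{enumerate}

\begin{lemma}\label{lemval}
Suppose that $F\in\Z[x]$ and $p^j\parallel M_{p^t}(F)$, where $1\leq j\leq 2t$.
Then $\pi_i\parallel F(\omega_i)$ for $1\leq i\leq t$, and
$p^{j-t}\parallel F(1)$.
\end{lemma}

\begin{proof}
By \ref{ramified}, the exponent of $p$ in $N_i(F)$ is the exponent of $\pi_i$
in $F(\omega_i)$. We have
$$ F(\omega_i)\equiv F(1)+F'(1)\pi_i \bmod \pi_i^2,\qquad \pi_i^2\mid p. $$
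Thus $p\mid F(1)$, since otherwise \eqref{split} gives $j=0$. Then
$p\nmid F'(1)$, since otherwise \eqref{split} gives $j\geq 2t+1$. Hence
$\pi_i\parallel F(\omega_i)$ for each $i$, and the other $j-t$ factors $p$ lie
in $F(1)$.
\end{proof}

\begin{lemma}\label{lemconj}
Suppose that $\pi_i\parallel F(\omega_i)$, and that every prime $q\neq p$
dividing $N_i(F)$ has even order mod $p^i$. Then for some integer $c_i$
\begin{equation}\label{sym}
F(\omega_i)=-\omega_i^{c_i}F(\omega_i^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=F(\omega_i)/\pi_i$. A prime ideal dividing $\alpha$ lies above a
prime $q$ of even order $f$. Since $q^{f/2}\equiv -1\bmod p^i$, it is fixed by
complex conjugation, by \ref{frobenius}. So $(\alpha)=(\overline{\alpha})$, and
\ref{kronecker} gives $\alpha=\pm\omega_i^c\,\overline{\alpha}$. The sign is
$+$, because $\alpha\equiv\overline{\alpha}\not\equiv 0\bmod\pi_i$ and $p$ is
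odd. Now multiply by $\pi_i=-\omega_i\overline{\pi_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpowers}]
For the multiples of $p^{2t}$ we use the same example as \cite{MP}: the
polynomial $x-1+m(x^{p^t}-1)/(x-1)$ takes the value $mp^t$ at $1$ and $\pi_i$
at each $\omega_i$, so it gives the determinant $mp^{2t}$.

Now let $M_{p^t}(F)=p^jm$ with $p\nmid m$ and $t<j<2t$, and put $k=j-t$.
By Lemma~\ref{lemval} we have $p^k\parallel F(1)$ and
$\pi_i\parallel F(\omega_i)$ for $1\leq i\leq t$. Set $i_0=1$ in
case~\ref{casea} and $i_0=2$ in case~\ref{caseb}, and let $I$ be the set of
$i_0\leq i\leq t$ for which \eqref{sym} holds with some $c_i$.
We claim that $|I|\leq k$.

We may assume that $I$ is not empty. Let $\ell$ be its largest element, choose
$c\equiv c_\ell\bmod p^\ell$ with $c\geq\deg F$, and put
$$ G(x)=F(x)+x^cF(1/x)\in\Z[x]. $$
Then $G(\omega_\ell)=0$, so $G=\Phi_{p^\ell}H$ with $H\in\Z[x]$. Let $i<\ell$
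be in $I$. The polynomial $\Phi_{p^\ell}(x)=\sum_{s=0}^{p-1}x^{sp^{\ell-1}}$
equals $p$ both at $1$ and at $\omega_i$. Hence $pH(1)=2F(1)$ and, by
\eqref{sym},
\begin{equation}\label{key}
pH(\omega_i)=G(\omega_i)=(1-\omega_i^{c-c_i})F(\omega_i).
\end{equation}
Suppose that $G(\omega_i)\neq 0$. By \ref{ramified}, $\pi_i$ divides the right
side of \eqref{key} at most $p^{i-1}+1$ times, and the left side at least
$(p-1)p^{i-1}$ times. This forces $p=3$, $i=1$ and $\pi_1\nmid H(\omega_1)$.
But then $3\nmid H(1)$, so $k=1$ and we are in case~\ref{caseb}, where $i=1$ was
excluded. Thus $G(\omega_i)=0$ for every $i\in I$, and
$$ \prod_{i\in I}\Phi_{p^i}(x)\;\Big|\; G(x)\quad\text{in }\Z[x]. $$
Setting $x=1$ gives $p^{|I|}\mid 2F(1)$, which proves the claim.

We can therefore pick indices $n_{i_0}<n_{i_0+1}<\cdots<n_{t-k}$ in $[i_0,t]$
that are not in $I$, and clearly $n_i\geq i$. By Lemma~\ref{lemconj}, each
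$N_{n_i}(F)$ has a prime factor $q_i\neq p$ whose order $a_i$ mod $p^{n_i}$ is
odd. Then $q_i^{a_i}\equiv 1\bmod p^i$, and $q_i^{a_i}\mid N_{n_i}(F)$ by
\ref{frobenius}. These prime powers divide different factors of \eqref{split},
so their product divides $m$. The range $i_0\leq i\leq t-k$ is the one stated in
\ref{casea} or \ref{caseb}. It is not empty, so $m\neq 1$ and
$p^j\notin\S(\Z_{p^t})$.
\end{proof}

\section{Proof of Theorem~\ref{thmprimes}}\label{secPrimes}

Complex conjugation dealt with the primes of even order mod $p^i$. To deal with
all primes $q\not\equiv 1\bmod p^i$ we bring in the other automorphisms
$\sigma_a\colon\omega_i\mapsto\omega_i^a$, for positive $a$ prime to $p$. Let
$$ T=\{a\; :\; 1<a<p^t,\;\; a^{p-1}\equiv 1\bmod p^t\},\qquad
\theta=\prod_{a\in T}(1-\sigma_a), $$
with the convention $\alpha^{1-\sigma}=\alpha/\sigma(\alpha)$. The set $T$
contains $p^t-1$, and none of its elements is $1$ mod $p$. The first lemma is a
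simple form of Schmidt's field descent \cite{Schmidt}.

\begin{lemma}\label{lemdescent}
Let $1\leq i\leq t$, and suppose that the norm of $\alpha\in\Z[\omega_i]$ is
divisible neither by $p$ nor by any prime $q\equiv 1\bmod p^i$. Then
$\omega_i^c\alpha^\theta\in\Q(\omega_i^p)$ for some integer $c$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha^\theta$. Since $p^t-1\in T$ we have $|\beta|=1$. Let
$\mathfrak q$ be a prime ideal dividing $\alpha$, lying above $q$. If
$q\not\equiv 1\bmod p$, then $q^{p^{t-1}}\equiv a\bmod p^t$ for some $a\in T$.
This $\sigma_a$ fixes $\mathfrak q$ by \ref{frobenius}, so
$\mathfrak q^\theta=(1)$. Hence the fractional ideal $(\beta)$ involves only
prime ideals above primes $q$ with
$$ q\equiv 1\bmod p,\qquad q\not\equiv 1\bmod p^i. $$
For $i=1$ there are none, and $\beta=\pm\omega_1^{-c}$ for some $c$ by
\ref{kronecker}.

For $i\geq 2$, the order of such a $q$ in the cyclic group $(\Z/p^i\Z)^*$ is a
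multiple of $p$, so some power of $q$ is $1+p^{i-1}$ mod $p^i$. Thus
$\tau=\sigma_{1+p^{i-1}}$ fixes $(\beta)$, and $\zeta=\tau(\beta)/\beta$ is a
root of unity by \ref{kronecker}. Now $\tau(\omega_i)=\omega_1\omega_i$, and
$\tau$ generates the Galois group of $\Q(\omega_i)/\Q(\omega_i^p)$. The norm
for this extension sends $\tau(\beta)/\beta$ to $1$ and each root of unity to
its $p$th power. So $\zeta=\omega_1^{-c}$ for some $c$, and $\tau$ fixes
$\omega_i^c\beta$.
\end{proof}

Next we need an invariant that links $k+1$ of the fields $\Q(\omega_i)$. It
behaves like one of Kummer's logarithmic derivatives, which are applied to the
group $\Z_p\times\Z_p$ in \cite{Panraksa}. Fix $k\geq 1$ and a set
$I\subseteq\{1,\ldots,t\}$ with $k+1$ elements, and write
$$ P(x)=\prod_{i\in I}\Phi_{p^i}(x)=p^{k+1}+(x-1)Q(x),\qquad d=\deg P. $$
An element $z$ of $A=\Q[x]/\langle P\rangle$ is determined by its values
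$z(\omega_i)$, $i\in I$. We let $\sigma_a$ act on $A$ by $x\mapsto x^a$, which
agrees with its action on these values. Let $\OO$ be the ring of rationals with
denominator prime to $p$, and let $R$ be the image of $\OO[x]$ in $A$.
From now on, congruences mod powers of $\pi_i$ are taken in $\OO[\omega_i]$.
In $A$ we define
$$ y=\frac{p^k}{x-1}=-\frac{Q(x)}{p},\qquad
U=\{u(x)+ry\; :\; u\in\OO[x],\;\; r\in\OO,\;\; p\nmid u(1)\}. $$

\begin{lemma}\label{lemdelta}
The set $U$ is a multiplicative group preserved by each $\sigma_a$, and
$$ \delta(u(x)+ry)=r/u(1) \bmod p $$
defines a homomorphism $\delta\colon U\to\Z/p\Z$ with
$\delta(\sigma_a z)=a^{-1}\delta(z)$. If $z\in U$ has
$z(\omega_i)\in\Q(\omega_i^p)$ for all $i\in I$, then $\delta(z)=0$.
\end{lemma}

\begin{proof}
Let $z=u(x)+ry$, and let $\lambda$ be the coefficient of $x^{d-1}$ in the
representative of $z$ of degree less than $d$. Since $P$ and $Q$ are monic and
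$\pi_i\mid y(\omega_i)$ for $i\in I$, we have
\begin{equation}\label{welldef}
r\equiv -p\lambda\bmod p,\qquad u(1)\equiv z(\omega_i)\bmod\pi_i.
\end{equation}
So $\delta$ is well defined, and the residue $u(1)$ mod $p$ is multiplicative
in $z$ and unchanged by $\sigma_a$.

From $(x-1)y=p^k$ we get $v(x)y\in v(1)y+p^kR$ for all $v\in\OO[x]$. As $P$ is
reciprocal, $Q(1)=P'(1)=dp^{k+1}/2$ is a multiple of $p^2$. Since $py\in R$, it
follows that
$$ y^2=-Q(x)y/p\in -Q(1)y/p+p^{k-1}R\subseteq R. $$
Therefore
$$ (u(x)+ry)(v(x)+sy)\in\bigl(rv(1)+su(1)\bigr)y+R, $$
so $U$ is closed under multiplication and $\delta$ takes products to sums.
If $p\nmid v(1)$ then the resultant of $v$ and $P$ is prime to $p$, and $v(x)$
is a unit of $R$. This applies to the element $(u(x)+ry)(u(x)-ry)$ of $R$, so
$U$ is a group. It also applies to $1+x+\cdots+x^{a-1}$, and gives
$$ \sigma_a(y)=\frac{y}{1+x+\cdots+x^{a-1}}\in a^{-1}y+R. $$
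Hence $\sigma_a z\in U$ and $\delta(\sigma_a z)=a^{-1}\delta(z)$.

Suppose finally that $z(\omega_i)\in\Q(\omega_i^p)$ for all $i\in I$. The
$\omega_i^p$ have distinct minimal polynomials $\Phi_{p^{i-1}}$. The sum $d'$ of
their degrees satisfies $pd'=d+1$ if $1\in I$, and $pd'=d$ otherwise. By the
Chinese remainder theorem there is a $B\in\Q[x]$ of degree less than $d'$ with
$B(\omega_i^p)=z(\omega_i)$ for all $i\in I$. Then $z=B(x^p)$, which has degree
at most $pd'-p\leq d-2$. So $\lambda=0$, and $\delta(z)=0$ by \eqref{welldef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmprimes}]
Let $k=j-t$ and $i_0$ be as in Section~\ref{secPowers}. If the first assertion
fails, there is a set $I$ of $k+1$ indices $i_0\leq i\leq t$ for which $N_i(F)$
has no prime factor $q\equiv 1\bmod p^i$. Form $U$ and $\delta$ with this $I$.
By Lemma~\ref{lemval} and \eqref{welldef}, the element
$$ z=\frac{F(x)}{x-1}=\frac{F(x)-F(1)}{x-1}+\frac{F(1)}{p^k}\,y $$
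lies in $U$ and has $\delta(z)\neq 0$. Write $z^\theta=u(x)+ry$, choose an
integer $b\geq 0$ with $bu(1)+u'(1)\equiv 0\bmod p$, and put $w=x^bz^\theta$.
Since $\delta(x)=0$, Lemma~\ref{lemdelta} gives
\begin{equation}\label{nonzero}
\delta(w)=\delta(z)\prod_{a\in T}(1-a^{-1})\neq 0.
\end{equation}

Let $i\in I$. The choice of $i_0$ rules out having both $p^i=3$ and $k=1$, so
$\pi_i^2$ divides $y(\omega_i)=p^k/\pi_i$. Hence
$$ w(\omega_i)\equiv u(1)+\bigl(bu(1)+u'(1)\bigr)\pi_i\equiv u(1)
\bmod\pi_i^2. $$
Lemma~\ref{lemdescent}, applied to $\alpha=z(\omega_i)=F(\omega_i)/\pi_i$, gives
an integer $c$ with
$$ \omega_i^cw(\omega_i)\in\Q(\omega_i^p)\cap\OO[\omega_i]=\OO[\omega_i^p]. $$
As $\omega_i^p\equiv 1\bmod\pi_i^2$, this number is congruent mod $\pi_i^2$ to a
rational integer. It is also congruent to $u(1)(1+c\pi_i)$. A rational integer
divisible by $\pi_i$ is divisible by $\pi_i^2$, so we must have $p\mid c$.
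Thus $w(\omega_i)\in\Q(\omega_i^p)$ for all $i\in I$, and
Lemma~\ref{lemdelta} gives $\delta(w)=0$, contrary to \eqref{nonzero}.

This proves the first assertion. The second follows on listing the indices in
increasing order, as at the end of Section~\ref{secPowers}.
\end{proof}

\end{document}
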